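\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ramsey}{Clopen Ramsey theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\res}{{\upharpoonright}}

\title[Uniformly introreducible subsets without ordinals]
{A short proof that every introenumerable set contains a uniformly introreducible subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cintioli proved that every infinite introenumerable set $A$ has a
nonempty $\Sigma^1_1(A)$ class of infinite subsets $R$ such that two
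fixed functionals compute $A$ and $R$ from every infinite subset of $R$.
We give a short proof whose only external ingredient is the clopen
Ramsey theorem. It uses no ordinals, ranks, or hyperarithmetic theory.
The class we obtain consists of the infinite members of a
$\Pi^0_1(A)$ class.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an infinite set of natural numbers. One calls $A$
\emph{introreducible} when each of its infinite subsets computes it, and
\emph{introenumerable} when it is c.e.\ relative to each of them.
The \emph{uniform} version of either notion asks for one program that
serves all the subsets. Introreducibility goes back to Dekker and
Myhill \cite{DM}, and its uniform version to Jockusch \cite{Jockusch}.

Answering a question of Jockusch, Greenberg, Harrison-Trainor, Patey,
and Turetsky found a uniformly introreducible subset inside every
uniformly introenumerable set \cite[Theorem 1.4]{GHPT}. Their
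Question~1.7 asks whether introreducible sets have uniformly
introreducible subsets, and whether introenumerable sets have uniformly
introenumerable subsets. Cintioli \cite[Theorem 1.1]{Cintioli} settled
both parts with a single stronger theorem.

His proof starts from two substantial results of \cite{GHPT}:
a uniformization theorem that does not increase $\omega_1^A$
(Corollary 3.13 there), and a passage from enumeration to computation
with a hyperarithmetic bound (Propositions 5.2 and 5.3).
It continues with Spector's theorem, a rank bound for omission trees,
a construction of fronts of high rank, and a reconstruction argument
based on color profiles. We prove the same theorem without any of these
tools. No result of \cite{Cintioli} or \cite{GHPT} is assumed.

\medskip
\paragraph{\textit{Statement and conventions.}}
Sets are identified with their characteristic functions, and
$[B]^\omega$ is the collection of infinite subsets of $B$.
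Functionals have access only to the oracles displayed.

\begin{theorem}\label{thm:main}
Let $A$ be infinite and introenumerable. There are a nonempty class
$\KK\subseteq[A]^\omega$ and Turing functionals $\Psi,\Theta$ such that
\[
 \Psi^D=A\quad\text{and}\quad\Theta^D=R
 \qquad(R\in\KK,\ D\in[R]^\omega).
\]
In particular, each $R\in\KK$ is uniformly introreducible.
The class $\KK$ consists of the infinite members of a $\Pi^0_1(A)$
subclass of $2^\omega$, so it is $\Pi^0_2(A)$ and hence $\Sigma^1_1(A)$.
\end{theorem}

This is Cintioli's theorem, with a lower bound on the complexity
of~$\KK$ replacing none of its conclusions: we keep the $\Sigma^1_1(A)$
bound and sharpen it to an arithmetical one.

For infinite $D$, let $p_D(0)<p_D(1)<\cdots$ list its elements, and let
$D^{-k}$ be $D$ with its $k$ least elements deleted.
If $D\in[R]^\omega$, then $p_D(k)\geq p_R(k)$ and
$D^{-k}\subseteq R^{-k}$. We put $X_{>x}=\{y\in X:y>x\}$ and
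$\max\varnothing=-1$.

Let $W_e^X$ be the $e$th set c.e.\ in $X$, and let $W_{e,t}^X$ be the
finite part enumerated in $t$ steps, during which only numbers below $t$
are queried. For finite $F$, write $W_e[F]=W^F_{e,\max F+1}$.
Thus $W_e^G$ is the increasing union of the sets $W_e[F]$ over the finite
initial segments $F$ of an infinite set $G$.

An \emph{enumeration operator} $\Gamma$ is a c.e.\ set of axioms $(E,n)$
with $E$ finite, and $\Gamma(X)$ is the set of $n$ having an axiom with
$E\subseteq X$. So $\Gamma$ is monotone under inclusion.
Keeping only the axioms listed in the first $t$ steps gives a finite set
$\Gamma_t(X)$, uniformly computable from $t$ and $X$.

We give $[B]^\omega$ the topology induced by $2^\omega$. A number-valued
function on $[B]^\omega$ is continuous whenever it is computable from its
argument and a fixed oracle. The one result we quote is due to
Nash-Williams \cite{NW}; see also \cite{GP}.

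\begin{ramsey}
If $B$ is infinite and $c$ is a continuous map from $[B]^\omega$ to a
finite discrete set, then $c$ is constant on $[H]^\omega$ for some
$H\in[B]^\omega$.
\end{ramsey}

\medskip
\paragraph{\textit{Proof strategy and organization.}}
As in \cite{Cintioli}, we first find an $A$-decidable test certifying
that a subset computes $A$ correctly, and then build a set $R$ that
passes the test and can be recovered with the help of $A$.
The obstacle to such a test is divergence: a functional that computes $A$
from the subsets of some $C\subseteq A$ may fail to halt on other subsets
of $A$. The ordinals in \cite{Cintioli} serve to bound the waiting time.
We instead construct a functional that halts on \emph{all} infinite
subsets of $A$, at the price of wrong answers on some of them.

Section~\ref{sec:operator} contains the main new step, an enumeration
operator that lists all of $A$ from every infinite subset of $A$, and
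lists nothing else from at least one. Section~\ref{sec:decoder} converts
it into the required functional. Section~\ref{sec:tails} builds $R$ so
that each of its elements is determined by any infinite set of later
ones. Section~\ref{sec:composition} combines the two procedures.

\section{An enumeration operator that omits nothing}\label{sec:operator}

We try to build a subset of $A$ that does not enumerate $A$, and read the
operator off the stage at which the attempt fails. The construction is
of Mathias type, with a class of possible reservoirs in place of a single
one. This device appears in \cite[Section 3.3]{GHPT}, where the classes
are $\Sigma^1_1$ and the idea is traced to Liu \cite{Liu}.
Our classes are defined by finitely many promises. A broken promise is
a c.e.\ event, so the operator itself can react to it.

\begin{proposition}[Enumeration without omissions]\label{prop:operator}
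Let $A$ be infinite and introenumerable. There are an enumeration
operator $\Gamma$ and a set $B\in[A]^\omega$ such that
\[
 A\subseteq\Gamma(D)\quad\text{for all }D\in[A]^\omega,
 \qquad\text{and}\qquad \Gamma(B)=A.
\]
\end{proposition}

\begin{proof}
Suppose that no such $\Gamma$ and $B$ exist. We construct
$G\in[A]^\omega$ with $W_e^G\neq A$ for all $e$, contradicting
introenumerability.

At each stage we have a finite initial segment $F\subseteq A$ of $G$ and
a finite set $P$ of pairs $(i,n)$, each a promise that $n\notin W_i^G$.
Call a set $X$ \emph{safe} for $(F,P)$ if
\[
 n\notin W_i[F\cup E]\qquad
 \text{for all $(i,n)\in P$ and all finite $E\subseteq X_{>\max F}$.}
\]
Such an $X$ remains safe if we add finitely many elements of
$X_{>\max F}$ to $F$. We start with $F=P=\varnothing$ and maintain the
invariant that some member of $[A]^\omega$ is safe.

At stage $e$, define
\[
 \Gamma(X)=
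 \begin{cases}
  \bigcup\{W_e[F\cup E]:E\subseteq X_{>\max F}\text{ finite}\}
     &\text{if $X$ is safe for $(F,P)$},\\
  \omega&\text{otherwise}.
 \end{cases}
\]
This is an enumeration operator. Its axioms are the pairs $(E,m)$, with
$E$ a finite set lying above $\max F$, such that either
$m\in W_e[F\cup E]$ or $n\in W_i[F\cup E]$ for some $(i,n)\in P$.
There are two cases.

\smallskip\noindent
\emph{Case 1: $n\notin\Gamma(X)$ for some $n\in A$ and
$X\in[A]^\omega$.}
Then $X$ is safe, and it stays safe when $(e,n)$ is added to $P$.
Add this promise.

\smallskip\noindent
\emph{Case 2: $A\subseteq\Gamma(X)$ for all $X\in[A]^\omega$.}
Take a safe $X\in[A]^\omega$. By our supposition $\Gamma(X)\neq A$, so
$W_e[F\cup E]\not\subseteq A$ for some finite $E\subseteq X_{>\max F}$.
Replace $F$ by $F\cup E$.

\smallskip
In either case, end the stage by adding the least element of
$X_{>\max F}$ to $F$. The set $X$ is still safe, so the invariant holds.

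Let $G\in[A]^\omega$ be the union of the sets $F$. If Case 2 occurred at
stage $e$, then $W_e^G\not\subseteq A$. If Case 1 occurred, the invariant
with $E=\varnothing$ gives $n\notin W_e[F]$ at all later stages, so
$n\in A\setminus W_e^G$. Hence $W_e^G\neq A$ for all $e$.
\end{proof}

\section{From entry times to a total decoder}\label{sec:decoder}

The operator $\Gamma$ lets us wait for any element of $A$, on any
infinite subset of $A$, with no risk of waiting forever. We use this to
compute some infinite $X\subseteq A$, and then compute $A$ from $X$ by
bounding the settling time of an enumeration. This two-step plan and the
settling-time argument come from \cite[Propositions 5.2 and 5.3]{GHPT}.
For the first step we simply compare entry times, with no ordinal ranks.

\begin{proposition}[A total decoder]\label{prop:decoder}
Let $A$ be infinite and introenumerable. There are a Turing functional
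$\Phi$ and a set $C\in[A]^\omega$ such that $\Phi^D$ is total for all
$D\in[A]^\omega$, and $\Phi^D=A$ for all $D\in[C]^\omega$.
\end{proposition}

\begin{proof}
Take $\Gamma$ and $B$ from Proposition~\ref{prop:operator}.
For $n\in A$ and $Y\in[A]^\omega$, the entry time
\[
 t(n,Y)=\min\{t:n\in\Gamma_t(Y)\}
\]
exists and is uniformly computable from $n$ and $Y$.

\medskip\noindent
\textbf{Making entry times monotone.}
Write each member of $[B]^\omega$ as $\{a,b\}\cup Y$ with $a<b<\min Y$,
and color it according to whether $t(a,Y)\leq t(b,Y)$.
The clopen Ramsey theorem gives $H\in[B]^\omega$ with this coloring
constant on $[H]^\omega$. Put $h=\min H$.
For $D\in[A]^\omega$, let $d=\min D$ and $Y=D^{-1}$, and define
\[
 f(D)=\Gamma_u(Y),\qquad\text{where }u=\max\{t(h,Y),\,t(d,Y)\}.
\]
In words, we run $\Gamma$ on $Y$ until both $h$ and $d$ have appeared.
One algorithm computes the finite set $f(D)$ from every
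$D\in[A]^\omega$. We claim that
\begin{equation}\label{eq:sandwich}
 H\cap[0,\min D)\subseteq f(D)\subseteq A\qquad(D\in[H]^\omega).
\end{equation}
The second inclusion holds because $\Gamma(Y)\subseteq\Gamma(B)=A$.
For the first, $h\in f(D)$ by definition, so let $n\in H$ with $h<n<d$.
The sets $\{h,n\}\cup Y$ and $\{n,d\}\cup Y$ have the same color.
Hence $t(n,Y)$ lies between $t(h,Y)$ and $t(d,Y)$, and $n\in f(D)$.

\medskip\noindent
\textbf{Passing to a limit.}
By the clopen Ramsey theorem, choose infinite sets
$H\supseteq H_0\supseteq H_1\supseteq\cdots$ such that the truth value of
``$k\in f(D)$'' is the same for all $D\in[H_k]^\omega$.
Let $X$ be the set of $k$ for which this value is true.
Applying \eqref{eq:sandwich} to $D=(H_k)_{>k}$ for each $k$ gives
$H\subseteq X\subseteq A$. So $X$ is an infinite subset of $A$, and
$A=W_e^X$ for some $e$.

Choose $c_0<c_1<\cdots$ with $c_n\in H_n$, taking $c_n$ so large that
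$n\in W^X_{e,c_n}$ if $n\in A$. Let $C=\{c_n:n\in\omega\}$.

\medskip\noindent
\textbf{The functional.}
For $D\in[A]^\omega$, the set $X_D=\{k:k\in f(D^{-k})\}$ is uniformly
computable from $D$. Let
\[
 \Phi^D(n)=
 \begin{cases}
  1&\text{if }n\in W^{X_D}_{e,\,p_D(n)},\\
  0&\text{otherwise}.
 \end{cases}
\]
Then $\Phi^D$ is total for all $D\in[A]^\omega$.
If $D\in[C]^\omega$, then $D^{-k}\subseteq C^{-k}\subseteq H_k$ for all
$k$, so $X_D=X$. Since also $p_D(n)\geq c_n$, we get $\Phi^D=A$.
\end{proof}

\section{Reconstructing a solution from its tails}\label{sec:tails}

In this section $A$ is any infinite set. Call a class
$\UU\subseteq[A]^\omega$ \emph{$A$-decidable} if one algorithm with oracle
$A\oplus D$ decides whether $D\in\UU$, for every $D\in[A]^\omega$.
Such a class is clopen in $[A]^\omega$. Call $\UU$ \emph{large} if
$[H]^\omega\subseteq\UU$ for some $H\in[A]^\omega$.

The next proposition is a form of \cite[Theorem 5.1]{Cintioli}, and the
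idea of choosing least candidates, so that a subset can repeat the
choices, is taken from there. We dispense with the color profile by
recording each choice as a clopen constraint on the later elements.

\begin{proposition}[Reconstruction]\label{prop:tails}
Let $\VV\subseteq[A]^\omega$ be $A$-decidable and large. There are a
nonempty class $\KK\subseteq[A]^\omega$, consisting of the infinite
members of a $\Pi^0_1(A)$ class, and a Turing functional $\Xi$ such that
\[
 D\in\VV\quad\text{and}\quad\Xi^{A\oplus D}=R
 \qquad(R\in\KK,\ D\in[R]^\omega).
\]
\end{proposition}

\begin{proof}
For an $A$-decidable class $\UU$ and a number $x$, let $\UU[x]$ consist
of those $D\in\UU$ for which $x$ is the least element of
\[
 \{y\in A:y<\min D\text{ and }\{y\}\cup D\in\UU\}.
\]
The classes $\UU[x]$ are pairwise disjoint subclasses of $\UU$.
They are $A$-decidable, uniformly in $x$ and an algorithm for $\UU$, and
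\begin{equation}\label{eq:prefix}
 D\in\UU[x]\quad\Longrightarrow\quad
 x\in A,\quad x<\min D,\quad\{x\}\cup D\in\UU.
\end{equation}
For finite sequences $\sigma$, define $\VV_\sigma$ by
$\VV_{\varnothing}=\VV$ and $\VV_{\sigma^\frown x}=\VV_\sigma[x]$.
These classes are $A$-decidable uniformly in $\sigma$. Put
\[
 \KK=\{R\in[A]^\omega:\VV_{p_R\res s}\neq\varnothing
       \text{ for all }s\}.
\]

\medskip\noindent
\textbf{The class is nonempty.}
If $\UU$ is $A$-decidable and large, then some $\UU[x]$ is large.
Indeed, let $[H]^\omega\subseteq\UU$ and $h=\min H$.
For each $D\in[H_{>h}]^\omega$, both $D$ and $\{h\}\cup D$ lie in $\UU$,
so $D\in\UU[x]$ for exactly one $x\leq h$. The map $D\mapsto x$ is
continuous with finite range, and the clopen Ramsey theorem applies.

We can therefore choose $r_0,r_1,\ldots$ successively so that every
$\VV_{r_0\ldots r_s}$ is large. By \eqref{eq:prefix}, each $r_s$ is in
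$A$. Also by \eqref{eq:prefix}, some member of $\VV_{r_0\ldots r_s}$ has
least element $r_{s+1}$, while all its members lie above $r_s$.
So $r_s<r_{s+1}$, and $\{r_s:s\in\omega\}\in\KK$.

\medskip\noindent
\textbf{Tails satisfy the constraints.}
Now let $R$ be any member of $\KK$. Write $r_s=p_R(s)$ and
$\VV_s=\VV_{p_R\res s}$, so that $\VV_{s+1}=\VV_s[r_s]\subseteq\VV_s$.
We claim that
\begin{equation}\label{eq:tails}
 [R^{-s}]^\omega\subseteq\VV_s\qquad(s\in\omega).
\end{equation}
Let $D=\{r_{j_0},r_{j_1},\ldots\}$ with $s\leq j_0<j_1<\cdots$.
Given $k$, pick $Y\in\VV_{j_k+1}$. By \eqref{eq:prefix}, $Y$ lies above
$r_{j_k}$ and $\{r_{j_k}\}\cup Y\in\VV_{j_k}$. If $k>0$, then
$\VV_{j_k}\subseteq\VV_{j_{k-1}+1}$, so we can adjoin $r_{j_{k-1}}$ in the
same way. Continuing downwards, we obtain
\[
 \{r_{j_0},\ldots,r_{j_k}\}\cup Y\in\VV_{j_0}\subseteq\VV_s.
\]
Thus members of $\VV_s$ share arbitrarily long initial segments with
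$D$. Since $\VV_s$ is closed in $[A]^\omega$, it contains $D$.

\medskip\noindent
\textbf{Decoding.}
Let $D\in[R]^\omega$. By \eqref{eq:tails}, $D\in\VV_0=\VV$ and
$D^{-(s+1)}\in\VV_{s+1}$ for all $s$. Hence
\[
 r_s\text{ is the unique $x$ such that }D^{-(s+1)}\in\VV_s[x].
\]
Once $r_0,\ldots,r_{s-1}$ are known, this condition on $x$ is decidable
from $A\oplus D$. So one algorithm, independent of $R$ and $D$, lists $R$
in increasing order from $A\oplus D$. This gives $\Xi$.

\medskip\noindent
\textbf{Complexity.}
By \eqref{eq:tails} and the definition of $\KK$, a set $R\in[A]^\omega$
belongs to $\KK$ exactly when $R^{-s}\in\VV_{p_R\res s}$ for all $s$.
For each $s$, this is decided by a computation with oracle $A\oplus R$,
uniformly in $s$. The sets $R\subseteq A$ on which none of these
computations halts and rejects form a $\Pi^0_1(A)$ class, and $\KK$ is
the set of its infinite members.
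\end{proof}

\section{Composition and both parts of Question 1.7}
\label{sec:composition}

Because $\Phi$ is total on $[A]^\omega$, the oracle $A$ can check its
answers. As in \cite[Sections 4 and 6]{Cintioli}, we check the answers
below the least element of the oracle, and then use the resulting
computation of $A$ to answer the queries of $\Xi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Phi$ and $C$ from Proposition~\ref{prop:decoder}, and let
\[
 \VV=\{D\in[A]^\omega:\Phi^D(n)=A(n)\text{ for all }n<\min D\}.
\]
This class is $A$-decidable, since $\Phi^D$ is total for all
$D\in[A]^\omega$. It is large, since it contains $[C]^\omega$.
Take $\KK$ and $\Xi$ from Proposition~\ref{prop:tails}, and define
\[
 \Psi^D(n)=\Phi^{D_{>n}}(n),\qquad
 \Theta^D=\Xi^{\Psi^D\oplus D}.
\]
Let $R\in\KK$ and $D\in[R]^\omega$. For every $n$, the set $D_{>n}$ is an
infinite subset of $R$, so it lies in $\VV$. As $n<\min D_{>n}$, this
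gives $\Psi^D(n)=A(n)$. Therefore $\Psi^D=A$ and
$\Theta^D=\Xi^{A\oplus D}=R$.
\end{proof}

\begin{corollary}[Cintioli]
Both parts of \cite[Question 1.7]{GHPT} have positive answers.
\end{corollary}

\begin{proof}
Introreducibility implies introenumerability, and uniform
introreducibility implies uniform introenumerability. So in both parts
any $R\in\KK$ is a subset of the required kind.
\end{proof}

\begin{remark}
The bounds on $\omega_1^R$ and on the hyperjump of $R$ in
\cite[Corollaries 6.5 and 6.6]{Cintioli} are obtained by applying basis
theorems to the class in the main theorem, so those derivations apply
unchanged to our $\KK$. We do not reprove the local criterion
\cite[Theorem 6.1]{Cintioli}, an intermediate result whose hypothesis
involves ordinals and which our argument does not need.
\end{remark}

\section{Conclusions and further questions}

Introenumerability is used twice in the proof: in the diagonalization of
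Section~\ref{sec:operator}, and to write $A=W_e^X$ in
Section~\ref{sec:decoder}. Since nothing from \cite{GHPT} is assumed, the
argument also gives a short solution of Jockusch's original problem,
\cite[Theorem 1.4]{GHPT}.

Cintioli asks whether $R$ can always be taken hyperarithmetic in $A$.
Our proof leaves this open. Although $\KK$ is now arithmetical in $A$,
we find a member of it by asking which of the classes $\VV_\sigma$ are
large, and that is a $\Sigma^1_1(A)$ question.

\begin{thebibliography}{9}

\bibitem{Cintioli}
P.~Cintioli, \emph{Every introenumerable set contains a uniformly
introreducible subset}, arXiv:2609.17605 (2026).

\bibitem{DM}
J.~C.~E. Dekker and J.~Myhill, \emph{Retraceable sets},
Canad. J. Math. \textbf{10} (1958), 357--373.

\bibitem{GP}
F.~Galvin and K.~Prikry, \emph{Borel sets and Ramsey's theorem},
J. Symbolic Logic \textbf{38} (1973), 193--198.

\bibitem{GHPT}
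N.~Greenberg, M.~Harrison-Trainor, L.~Patey, and D.~Turetsky,
\emph{Computing sets from all infinite subsets},
Trans. Amer. Math. Soc. \textbf{374} (2021), 8131--8160;
arXiv:2011.03386.

\bibitem{Jockusch}
C.~G. Jockusch, Jr., \emph{Uniformly introreducible sets},
J. Symbolic Logic \textbf{33} (1968), 521--536.

\bibitem{Liu}
J.~Liu, \emph{$\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$},
J. Symbolic Logic \textbf{77} (2012), 609--620.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering transfinite
sequences}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 33--39.

\end{thebibliography}

\end{document}
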